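\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\dd{\mathrm{d}}
\def\med{\mathrm{med}}
\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\tA{\tilde A}
\def\hPi{\hat\Pi}
\def\binf{\overline{\infty}}
\newcommand{\head}[1]{\paragraph{\underline{#1}:}}

\title{\bf Exact WKB at all energies and couplings:\\ Potentials with real saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the exact-WKB quantization condition in every energy sector for all confining polynomial potentials and all trigonometric polynomial potentials whose saddle points are real. The number of wells, their depths and the barrier heights are arbitrary, and the saddles need not be harmonic. We show that the turning points are globally ordered by their real parts, and that this fixes the Stokes geometry along the real axis: there is one strip for each well lying below the energy. Each such well carries an exact travelling wave whose current is positive at every coupling. These waves give a single real quantization condition, which holds at every coupling and also at the barrier tops themselves. Its ingredients are the median Borel sums of the Voros symbols. Above the highest well bottom they are real-analytic in the energy and the coupling, although their WKB coefficients are singular at the barrier tops. At a minimum or a non-harmonic saddle the condition changes by an explicit rational map. Finally, we prove a converse: a locally harmonic polynomial potential keeps the Stokes geometry of its real wells up to infinite energy only if all its saddles are real.
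\end{abstract}

\section{Introduction}

The exact-WKB (EWKB) method \cite{Voros,DDP,KT,IN} uses Borel summation to turn semi-classical series into exact spectral information. It produces a quantization condition in terms of Voros symbols, the exponentiated quantum actions of the WKB cycles. The condition is read off from the Stokes graph, so it is valid only while the relevant part of the graph keeps its shape. When all turning points are real, the graph is easy to find. Above a barrier top, or below a false minimum, some turning points are complex, and the destination of their Stokes lines is a global question.

Delabaere, Dillinger and Pham \cite{DDP} showed how to obtain real, median-summed quantization conditions from a given graph. Misumi and Pazarbaşı \cite{MP1} proposed to connect different energy sectors by continuing the energy $u$ around a barrier top, extending an analysis of the Mathieu equation \cite{BD}. For the cosine and symmetric double-well potentials they found that the median condition keeps its form once the $A$-cycle is redefined. From the inverted oscillator they argued that this persists for other locally harmonic potentials. Later work treated asymmetric triple wells, tilted double wells and inverted triple wells \cite{MP2,KMPT}, and found two Stokes jumps at a false minimum \cite{MP2}. For $N$ wells of equal depth, the condition below the lowest barrier top is a nearest-neighbour chain \cite{SKMU,BK,DTU}.

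These results leave three questions open. First, a local model at the barrier top does not tell us where the Stokes lines go at a finite distance from that energy. Second, the WKB coefficients are singular at the top, so it must be shown that the Borel sums on its two sides are values of one function. Third, the inverted oscillator says nothing about non-harmonic saddles.

In this paper we answer these questions for
\begin{equation}\label{Sch}
\left(-g^2\frac{\dd^2}{\dd x^2}+2\big(V(x)-u\big)\right)\psi(x)=0\,,\qquad g>0\,,
\end{equation}
where $V$ is a confining polynomial or a trigonometric polynomial and \emph{all zeros of $V'$ are real}. This class contains every polynomial of degree $2N$ with $N$ minima, including the confining Chebyshev potentials, and all limits in which saddles merge. We call a well \emph{open} if its bottom lies below $u$. A \emph{window} is an interval of energies between two consecutive well bottoms, or above the highest one. A window can contain many barrier tops, and hence many sectors in the sense of \cite{MP1}. Section~\ref{sec:setup} explains how wells are counted at non-harmonic saddles.

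\head{Main result}
Fix a window with $r$ open wells (per period, if $V$ is periodic). We construct phases $\Phi_j(u,g)$ and weights $\Pi_{B_j}(u,g)$ from exact solutions of \eqref{Sch}, and we put
\begin{equation}\label{Dmed}
D^\med=\sum_{s_1,\dots,s_r=\pm1} e^{\,i\sum_j s_j\Phi_j}\prod_{j:\ s_j\neq s_{j+1}}\big(1+\Pi_{B_j}\big)^{-1/2}\,.
\end{equation}
The product runs over $1\le j\le r-1$ for confining $V$. For periodic $V$ it runs over $1\le j\le r$, with $s_{r+1}=s_1$. We prove the following.
\begin{enumerate}
\item[I.] At every non-critical energy in the window, the real axis crosses exactly one strip of the Stokes graph for each open well. Between consecutive strips it meets exactly one Stokes line that joins two turning points.

\item[II.] For every $g>0$ and every $u$ in the window, barrier tops included, the spectrum is given by
\begin{equation}\label{QC}
D^\med=0\quad\text{(confining)}\,,\qquad
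2\cos\theta=D^\med\prod_{j=1}^r\big(1+\Pi_{B_j}^{-1}\big)^{1/2}\quad\text{(periodic)}\,,
\end{equation}
where $\theta$ is the Bloch angle.

\item[III.] At every non-critical energy and for small enough $g$, $e^{2i\Phi_j}$ and $\Pi_{B_j}$ are the median Borel sums of the Voros symbols of the redefined $A$-cycles and of the $B$-cycles. In the highest window they are real-analytic in $(u,g)$ for all $g>0$, across every barrier top. In a lower window they are real-analytic on any compact range of $u$ for small enough $g$.

\item[IV.] The data of adjacent windows are related by the rational map \eqref{glue}, applied once for each well that closes. A barrier top of the form $u_{\rm T}-(x-c)^{2m}$ changes $r$ by $m-1$.

\item[V.] Conversely, let $V$ be any confining polynomial whose real saddles are harmonic, with $n$ minima. If the $n$-well geometry of statement I holds at all large energies, then all saddles of $V$ are real.
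\end{enumerate}

The algebraic form of \eqref{Dmed} is a product of $2\times2$ matrices. It is familiar from the works above and from uniform approximations near a parabolic barrier \cite{Ford,Connor,CP}. The new points are the global Stokes geometry, the exact meaning of the formula at all couplings and at the critical energies, and the converse. For $V=x^{2N}$ the Stokes graph was found in \cite{EGS}.

We borrow three tools. The first is the bisector form of the Grace--Heawood theorem \cite{RS}. The second is Hille's Green transform \cite{Hille}, whose use on complex contours is familiar from PT-symmetric problems \cite{Shin}. The third is the expression of Borel-summed Voros symbols as cross-ratios \cite{GMN,Alleg}, which continues them meromorphically but does not locate their zeros and poles. We do not discuss the perturbative/non-perturbative relations of \cite{MP1}, which have been developed in \cite{MP2,DTU}.

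\section{Setup of the EWKB method}\label{sec:setup}

In this section we fix the class of potentials and state the two known results on which we rely.

\subsection{Wells, barriers and windows}

We treat two cases together:
\begin{itemize}
\item[(C)] $V$ is a real polynomial of degree $2N\geq2$ with positive leading coefficient, and $\psi(\pm\infty)=0$.
\item[(P)] $V$ is a real trigonometric polynomial of degree $N\ge1$, and $\psi(x+2\pi)=e^{-i\theta}\psi(x)$.
\end{itemize}
A \emph{saddle} is a zero of $V'$ in the complex plane. Except in Section~\ref{sec:converse}, all saddles are assumed real. We list them with multiplicity as $c_k\le c_{k+1}$ and write $v_k=V(c_k)$ for the critical energies. In case (C), $1\le k\le 2N-1$, and we set $c_0=-\infty$, $c_{2N}=+\infty$ and $v_0=v_{2N}=+\infty$. In case (P), $k\in\mathbb Z$ and $c_{k+2N}=c_k+2\pi$. The labels are chosen so that
\begin{equation}\label{signV}
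(-1)^kV'(x)>0\qquad\text{for}\quad c_{k-1}<x<c_k\,.
\end{equation}

We call the odd labels \emph{wells} and the even labels \emph{barriers}. For harmonic saddles these are the minima and the maxima. A non-harmonic saddle carries several consecutive labels, so it always contains a well. For example, the top of $-x^4$ is a barrier, a well and a barrier at one point.

The well $k$ is open if $v_k<u$. The windows are the components of $(\min V,\infty)\setminus\{v_k:\ k\text{ odd}\}$. Any critical energy inside a window therefore belongs to harmonic maxima only.

\subsection{Dictionary between Voros symbols and exact solutions}

Let $p^2=2(u-V)$ and $\zeta=\int p\,\dd x$. A \emph{trajectory} of phase $\varphi$ is a curve on which $\Re(e^{-i\varphi}\zeta)$ is constant. We take $\varphi=0$ unless stated otherwise. A \emph{Stokes line} is a trajectory that leaves a turning point, and a \emph{Stokes segment} is one that joins two turning points. A \emph{strip} is a Stokes region that $\zeta$ maps onto an infinite band. We write $[f_1,f_2]=f_1f_2'-f_1'f_2$ for the Wronskian.

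\head{Decaying solutions}
The following facts are classical \cite{Sibuya,Fedoryuk,Olver}. Trajectories reach infinity along a discrete set of asymptotic directions. Given one of them, choose the sign of $p$ so that $\arg\zeta\to\pi/2$ along it. There is a solution, unique up to a factor, that decays like $p^{-1/2}e^{i\zeta/g}$ in the surrounding sector $0<\arg\zeta<\pi$. It can be chosen locally analytic in $(u,g)$. The solutions of neighbouring directions are linearly independent.

Suppose that two directions are joined by a trajectory of phase $|\varphi|<\pi/2$ that avoids the turning points. Then both decaying solutions keep their WKB form along it, with relative error $O(g)$, locally uniformly in $u$. In particular they are independent for small $g$.

\head{Borel sums}
Let $\hat p=p+O(g^2)$ be the all-order quantum momentum. The WKB solutions normalized at a simple turning point $t$ are $\psi^t_\pm=\hat p^{-1/2}\exp(\pm\frac ig\int_t^x\hat p\,\dd x)$. As usual, an integral from a turning point means half of a contour integral around it.

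Assume that all turning points are simple and that there is no Stokes segment of phase $\varphi$. This excludes only countably many $\varphi$. Then, for small $g$, the Voros symbols and the WKB solutions in each Stokes region have Borel sums $\cS_\varphi$ in the direction $\varphi$, and the Airy-type connection formula holds exactly; see \cite[Section 2]{IN} and \cite{KT,Nikolaev}. Case (P) is covered in the variable $z=e^{ix}$, where the classical potential has poles of order $N+2\ge3$ and the $g^2$ term has double poles.

Consider a strip with turning points $t$ and $t'$ on its two edges, labelled so that $\Re\big(e^{-i\varphi}\int_t^{t'}p\,\dd x\big)>0$. Let $f_\pm\propto\cS_\varphi\psi^t_\pm$ be the solutions that decay at its two ends. For any solution $f=\lambda_+f_++\lambda_-f_-$ put $\sigma(f)=\lambda_+/\lambda_-$. Each of $t$ and $t'$ has a third Stokes line that does not bound the strip. Let $f_t$ and $f_{t'}$ be the solutions that decay along these lines. The connection formula gives $f_t\propto\cS_\varphi(\psi_+^t+i\psi_-^t)$ and $f_{t'}\propto\cS_\varphi(\psi_+^{t'}-i\psi_-^{t'})$. Hence
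\begin{equation}\label{cross}
\cS_\varphi\exp\left\{\frac{2i}{g}\int_t^{t'}\hat p\,\dd x\right\}=-\frac{\sigma(f_t)}{\sigma(f_{t'})}\,.
\end{equation}
This is the cross-ratio formula of \cite{GMN,Alleg}. Its right-hand side does not depend on any normalization.

\section{Stokes geometry in all sectors}\label{sec:geometry}

In this section we prove statement I. We first order the turning points and describe the set on which $V$ is real. We then construct the strips one horizontal line at a time. Throughout, $\HH$ is the open upper half-plane and $y=\Im x$.

\subsection{Ordering of the turning points}\label{sec:order}

\head{Turning points on a vertical line}
We claim that
\begin{equation}\label{bisector}
V(x)=V(x'),\quad \Re x=\Re x',\quad x\ne x'\qquad\Longrightarrow\qquad x'=\bar x\,.
\end{equation}
For polynomials this follows from the Grace--Heawood theorem. The following argument, of Hermite--Poulain type \cite{RS}, covers both cases. Write $x=\xi+i\lambda$ and $x'=\xi-i\lambda$ with $\lambda\neq0$ real. Then $\xi$ is a zero of
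\begin{equation}
F(\xi)=\frac{V(\xi+i\lambda)-V(\xi-i\lambda)}{2i\lambda}
=\prod_{n\ge1}\left(1-\frac{\lambda\,\partial_\xi}{\pi n}\right)\left(1+\frac{\lambda\,\partial_\xi}{\pi n}\right)V'(\xi)\,.
\end{equation}
Let $f$ be a non-constant real polynomial or trigonometric polynomial with only real zeros. Then $f'/f$ is a sum of terms $(\xi-c)^{-1}$ or $\frac12\cot\frac{\xi-c}{2}$ with $c$ real, so $\Im(f'/f)<0$ in $\HH$. For real $\kappa$, the function $f+\kappa f'$ therefore has only real zeros, and it has the same degree as $f$. Thus every partial product above has only real zeros. The product converges in a finite-dimensional space of functions, and the top coefficient of $F$ is non-zero. By Hurwitz's theorem $F$ has only real zeros. So $\xi$ is real, which proves \eqref{bisector}.

\head{Labelling}
For $u\in\HH$ the roots of $V(x)=u$ are simple and non-real, and no two are conjugate. By \eqref{bisector} their real parts are distinct. They are therefore holomorphic functions $x_k(u)$ on $\HH$ with
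\begin{equation}\label{ordered}
\Re x_k(u)<\Re x_{k+1}(u)\,.
\end{equation}
They extend continuously to real $u$, where $x_k(u)$ always means the value at $u+i0$.

Let $c$ be a saddle of multiplicity $m$. By \eqref{bisector}, no other root of $V=V(c)$ has real part $c$. The $m+1$ branches that tend to $c$ as $u\to V(c)$ therefore have consecutive labels. Near $c$ we have $V-V(c)\propto(x-c)^{m+1}$ to leading order. So $m$ arcs on which $V$ is real leave $c$ into $\HH$ and divide it locally into $m+1$ wedges, in which the sign of $\Im V$ alternates. Each branch sweeps out one wedge or its mirror image. The branches are asymptotically equidistant from $c$, so \eqref{ordered} is the order of the wedges from left to right.

In particular, a real point just to the left of $c$ belongs to the first of these branches, and a point just to the right belongs to the last. Along the real axis the label is thus constant between saddles and jumps by the multiplicity at each saddle. It follows that $x_k$ inverts $V$ on $[c_{k-1},c_k]$. In case (C) this is forced by the number of branches, and in case (P) it fixes the origin of the labels. Moreover, $x_k(v)$ is real only when $v$ lies between $v_{k-1}$ and $v_k$. With \eqref{signV} and the alternation of signs we obtain
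\begin{equation}\label{labels}
x_k(v_k)=x_{k+1}(v_k)=c_k\,,\qquad (-1)^k\,\Im x_k(u)>0\quad(u\in\HH)\,.
\end{equation}

Put $w_k=x_{k+1}-x_k$. By \eqref{ordered} and \eqref{labels}, $w_k$ takes values in the first quadrant for odd $k$ and in the fourth quadrant for even $k$. Hence
\begin{equation}\label{herglotz}
(-1)^{k+1}w_k^2\quad\text{maps $\HH$ into $\HH$}\,.
\end{equation}

\head{The arcs on which $V$ is real}
On the half-line $(-1)^k(v-v_k)>0$, the roots $x_k(v)$ and $x_{k+1}(v)$ are non-real, and so simple and analytic in $v$. Near $v_k$ the wedge picture shows that they are conjugate. By analyticity they are conjugate on the whole half-line. The upper one traces an arc $\Gamma_k$ from $c_k$ to infinity, with
\begin{equation}
V\le v_k\ \text{ on }\Gamma_k\ \text{ for a well}\,,\qquad V\ge v_k\ \text{ on }\Gamma_k\ \text{ for a barrier}\,.
\end{equation}
Every point of $\HH$ at which $V$ is real is a boundary value of exactly one branch. So these arcs are disjoint in $\HH$ and make up all of $V^{-1}(\RR)\cap\HH$.

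On the half-line, the function \eqref{herglotz} equals $(-1)^k4y^2$, where $y$ is the height of the point of $\Gamma_k$. If a map of $\HH$ into $\HH$ is real and analytic on an interval, its derivative there is positive. Therefore \emph{$y$ increases strictly along every $\Gamma_k$}. The leading term of $V$ shows that $y\to\infty$.

The arcs are thus graphs over $0<y<\infty$, ordered from left to right by their labels, and
\begin{equation}\label{signIm}
(-1)^k\,\Im V>0\qquad\text{between }\Gamma_{k-1}\text{ and }\Gamma_k\,.
\end{equation}
In case (C), $\Gamma_0$ and $\Gamma_{2N}$ stand for the real half-lines beyond the outermost saddles.

\head{The direction of a well}
For a well $k$, let $U_k\subset\HH$ be the region between $\Gamma_{k-1}$ and $\Gamma_{k+1}$. Fix a real $u$. Far out in $U_k$ we can take $\Re p>0$. By \eqref{signIm}, $\arg p$ equals $-\pi/2$ on the right edge, $0$ on $\Gamma_k$, and $\pi/2$ on the left edge. At infinity,
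\begin{equation}
\zeta\simeq\frac{x\,p}{N+1}\quad\text{in case (C)}\,,\qquad \zeta\simeq\frac{2i\,p}{N}\quad\text{in case (P)}\,.
\end{equation}
Across $U_k$, $\arg\zeta$ therefore passes once through $\pi/2$, and it reaches $-\pi/2$ or $3\pi/2$ only on the real axis. So $U_k$ contains exactly one non-real asymptotic direction. We call it $\infty_k$ and its mirror image $\binf_k$. The directions $\infty_k$ and $\infty_{k+2}$ are neighbours. Along $\Gamma_k$, $\arg\zeta$ has a limit in $(0,\pi)$, so the solution that decays at $\infty_k$ also decays along $\Gamma_k$.

\subsection{One strip for each open well}\label{sec:strips}

\head{Setup}
Let $u$ lie in a window, and let $(a,b)$ be a component of $\{x\in\RR:V(x)<u\}$. In case (P) this may be all of $\RR$. If $u$ is the height of a barrier, that top is an end point of two such components.

For a well $k$ with $c_k\in(a,b)$, let $t_k^-$ and $t_k^+$ be the turning points $x_k(u)$ and $x_{k+1}(u)$, reflected into the closed upper half-plane if necessary. If $v_{k+1}\ge u$, then $t_k^+=b$. Otherwise $t_k^+=t_{k+2}^-$ is the point of $\Gamma_{k+1}$ at which $V=u$.

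Let $\Omega$ be the component of $\HH\setminus V^{-1}([u,\infty))$ adjacent to $(a,b)$. By Section~\ref{sec:order}, it is the region between the arcs of the barriers that enclose $(a,b)$, slit along each intermediate barrier arc from its turning point upwards. It is simply connected, and we take $\Re p>0$ on it. The trajectories in $\Omega$ are the level curves of $h=\Re\zeta$. This function has three properties.
\begin{enumerate}
\item[(a)] It increases strictly from left to right on horizontal intervals in $\Omega$, since its derivative there is $\Re p$.

\item[(b)] Consider a part of a barrier arc on which $V>u$. On its left side $p=-i|p|$ by \eqref{signIm}, so $\dd h=|p|\,\dd y$ and $h$ increases upwards. On its right side $h$ decreases upwards. On real intervals with $V>u$, $h$ is constant.

\item[(c)] It satisfies $h(t_k^-)<h(t_k^+)$.
\end{enumerate}
To prove (c), integrate from $c_k$ to $t_k^\mp$ along the paths traced by $x_k(v)$ and $x_{k+1}(v)$ for $v_k\le v\le u$, reflected if necessary. On these paths $p=\sqrt{2(u-v)}$ is real. An integration by parts gives
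\begin{equation}\label{width}
h(t_k^+)-h(t_k^-)=\int_{v_k}^u\sqrt{2(u-v)}\;\dd\,\Re w_k(v)=\int_{v_k}^u\frac{\Re w_k(v)\,\dd v}{\sqrt{2(u-v)}}\,.
\end{equation}
Here $\Re w_k\ge0$ by \eqref{ordered}, and the wedge picture shows that $\Re w_k>0$ for $v$ just above $v_k$. So the integral is positive, however many barriers lie below $u$.

\head{Construction of the strip}
For $y>0$, let $I_k(y)$ be the maximal horizontal interval in $\Omega$ at height $y$ that meets $\Gamma_k$. Put $I_k(0)=(a,b)$.

If the right end of $I_k(y)$ is finite and $y>0$, it lies on a barrier arc $\Gamma_l$ with $l\ge k+1$, at a point where $V\ge u$. By (b) and (c), the value of $h$ there is at least $h(t^+_{l-1})\ge h(t_k^+)$. It equals $h(t_k^+)$ only if the end is $t_k^+$ itself.

If the right end is infinite, $h$ eventually exceeds $h(t_k^+)$ as well. In case (P), $h$ gains a positive constant over each period. In case (C), $\partial_yh=-\Im p>0$ to the right of $\Gamma_{2N-1}$, so $h>h(b)$ far to the right. The left end is treated in the same way.

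By (a), each value $\eta$ with $h(t_k^-)<\eta<h(t_k^+)$ is therefore taken exactly once on $I_k(y)$, for every $y\ge0$. By the implicit function theorem these points form a trajectory, which starts on $(a,b)$ and rises to $y=\infty$. Above the heights of $t_k^\pm$ it lies in $U_k$. Since $\Re p>0$, $\Im\zeta$ increases along it, so it tends to $\infty_k$. These trajectories and their mirror images fill a strip $\Sigma_k$ that runs from $\binf_k$ to $\infty_k$ and has width \eqref{width}.

For $\eta=h(t_k^+)$, the same construction gives the right edge of $\Sigma_k$. If $t_k^+$ is not real, the edge rises from the real axis to $t_k^+$ and continues to $\infty_k$. If $t_k^+=b$, it runs from $b$ to $\infty_k$. It starts at $b$ because $h<h(b)$ to the left of $b$, while $h>h(b)$ just above the real axis to the right of $b$. In both cases the rest of the upper edge lies in $\Omega$, so it contains no other turning point. The left edge is analogous.

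\head{The resulting graph}
From now on the index $j$ enumerates the open wells $k_1<k_2<\cdots$, and we write $\Sigma_j$ and $\infty_j$ for the objects of the well $k_j$. Let $u$ be non-critical, and put
\begin{equation}
\tau_j^-=x_{k_j}(u)\,,\qquad \tau_j^+=x_{k_j+1}(u)\,.
\end{equation}
The closures of the strips cover the classically allowed part of the real axis, and the forbidden intervals are themselves Stokes lines. So between $\Sigma_j$ and $\Sigma_{j+1}$ the real axis meets exactly one Stokes segment. It joins $\tau_j^+$ to $\tau_{j+1}^-$ and is of one of two kinds:
\begin{itemize}
\item a \emph{real segment}, which is a forbidden interval and may contain closed wells;
\item a \emph{complex segment}, which runs from $\tau_j^+\in\HH$ to its conjugate and belongs to a barrier lower than $u$.
\end{itemize}
In either case, the other four Stokes lines from its end points go to $\infty_j$, $\binf_j$, $\infty_{j+1}$ and $\binf_{j+1}$. In case (C), the third Stokes lines of $\tau_1^-$ and $\tau_r^+$ are the real half-lines. The complex turning points of closed wells send no Stokes line to the real axis. This proves statement I.

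\section{Exact quantization at every coupling}\label{sec:exact}

We now attach an exact solution to each open well and prove statement II. No expansion in $g$ is needed for this.

\head{Travelling waves}
Let $\psi_j$ be the solution that decays at $\infty_j$. Its mirror image $\bar\psi_j(x)=\psi_j(\bar x)^*$ decays at $\binf_j$. On the real axis the current $J_j=\Im(\psi_j^*\psi_j')$ is constant. Along any curve, \eqref{Sch} gives
\begin{equation}
\dd(\psi_j^*\psi_j')=|\psi_j'|^2\,\dd\bar x-\frac{p^2}{g^2}\,|\psi_j|^2\,\dd x\,.
\end{equation}
On the arc $\Gamma_{k_j}$ the function $p^2$ is real and non-negative, $y$ increases, and $\psi_j$ decays. Integrating the imaginary part along this arc, we find
\begin{equation}\label{current}
J_j=\int_{\Gamma_{k_j}}\left(|\psi_j'|^2+\frac{2(u-V)}{g^2}\,|\psi_j|^2\right)\dd y>0
\qquad\text{for all } g>0,\ u\ge v_{k_j}\,.
\end{equation}
The barrier heights play no role in this inequality. We normalize $J_j=1$, so that $[\bar\psi_j,\psi_j]=2i$. In case (P) we also choose $\psi_{j+r}(x)=\psi_j(x-2\pi)$.

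Each pair $(\psi_j,\bar\psi_j)$ is a basis of solutions. Consecutive bases are related by
\begin{equation}\label{transfer}
\begin{pmatrix}\psi_{j+1}\\ \bar\psi_{j+1}\end{pmatrix}=M_j\begin{pmatrix}\psi_j\\ \bar\psi_j\end{pmatrix},\qquad
M_j=\begin{pmatrix}\alpha_j&\beta_j\\ \bar\beta_j&\bar\alpha_j\end{pmatrix},\qquad |\alpha_j|^2-|\beta_j|^2=1\,.
\end{equation}
In case (C) this holds for $1\le j\le r-1$. We normalize the real solutions $L$ and $R$ that decay at $-\infty$ and $+\infty$ by
\begin{equation}\label{ends}
iL=-\bar\alpha_0\psi_1+\alpha_0\bar\psi_1\,,\qquad R=\alpha_r\psi_r+\bar\alpha_r\bar\psi_r\,,\qquad|\alpha_0|=|\alpha_r|=1\,,
\end{equation}
and we set $\beta_0=\alpha_0$ and $\beta_r=\bar\alpha_r$.

\head{The phases and weights}
Write $\alpha_j=|\alpha_j|e^{i\mu_j}$ and $\beta_j=|\beta_j|e^{i\nu_j}$, with $\mu_j$ and $\nu_j$ periodic in $j$ in case (P). We define
\begin{equation}\label{defs}
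\Pi_{B_j}=\frac1{|\beta_j|^2}\,,\qquad 2\Phi_j=\nu_j-\nu_{j-1}-\mu_j-\mu_{j-1}\,,
\end{equation}
except that $\Pi_{B_0}=\Pi_{B_r}=0$ in case (C). Then $|\beta_j/\alpha_j|=(1+\Pi_{B_j})^{-1/2}$ for all $j$. If $\beta_j=0$, we put $\Pi_{B_j}=\infty$ and choose $\nu_j$ arbitrarily. When no $\beta_j$ vanishes, we also use
\begin{equation}\label{PiA}
\Pi_{A_j}=\frac{\beta_j\bar\beta_{j-1}}{\alpha_j\alpha_{j-1}}
=\frac{e^{2i\Phi_j}}{\sqrt{(1+\Pi_{B_{j-1}})(1+\Pi_{B_j})}}\,.
\end{equation}
Multiplying the $\psi_j$ by constant phases does not change $\Pi_{A_j}$ or $\Pi_{B_j}$.

\head{The quantization condition}
In case (C), $u$ is an eigenvalue if and only if $[L,R]=0$. In case (P), the Bloch condition says that the trace of translation by one period is $2\cos\theta$. From \eqref{transfer} and \eqref{ends},
\begin{equation}\label{products}
[L,R]=2\,(\alpha_r,\ \bar\alpha_r)\,M_{r-1}\cdots M_1\begin{pmatrix}\alpha_0\\ \bar\alpha_0\end{pmatrix},
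\qquad 2\cos\theta=\mathrm{tr}\,(M_r\cdots M_1)\,.
\end{equation}
Label the rows of $M_j$ by $s_{j+1}=\pm1$ and its columns by $s_j=\pm1$. An entry has modulus $|\alpha_j|$ if $s_j=s_{j+1}$, and $|\alpha_j|(1+\Pi_{B_j})^{-1/2}$ otherwise. Its phase is
\begin{equation}
\tfrac12(s_{j+1}+s_j)\,\mu_j+\tfrac12(s_{j+1}-s_j)\,\nu_j\,.
\end{equation}
In each term of the expanded products, the coefficient of $s_j$ in the total phase is therefore $\frac12(\mu_j-\nu_j+\mu_{j-1}+\nu_{j-1})=-\Phi_j$. This includes $j=1$ and $j=r$ in case (C), where we take $\nu_0=\mu_0$ and $\nu_r=-\mu_r$. After the relabelling $s\to-s$ we obtain
\begin{equation}
[L,R]=2\,D^\med\prod_{j=1}^{r-1}|\alpha_j|\,,\qquad 2\cos\theta=D^\med\prod_{j=1}^r|\alpha_j|\,.
\end{equation}
Since $|\alpha_j|^2=1+\Pi_{B_j}^{-1}$ in these products, statement II follows.

\head{Analyticity}
By \eqref{current}, $\alpha_j$ and $\beta_j$ can be chosen locally real-analytic in $(u,g)$ throughout the window. Also $|\alpha_j|\ge1$. Hence $\Pi_{B_j}$ and $e^{2i\Phi_j}$ are real-analytic wherever the Wronskians
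\begin{equation}
[\psi_j,\psi_{j+1}]=-2i\beta_j
\end{equation}
do not vanish. There are two cases.

If $k_{j+1}=k_j+2$, the directions $\infty_j$ and $\infty_{j+1}$ are neighbours, so $\beta_j\ne0$ for every $g>0$. In the highest window all wells are open, and this is the only case.

Otherwise a closed well lies between the two open ones, and they are separated by a real segment throughout the window. By Section~\ref{sec:strips}, a trajectory that passes just above this segment joins $\infty_j$ to $\infty_{j+1}$. This remains true when $u$ is the height of some other barrier. So $\beta_j\neq0$ for small $g$, uniformly on compact subsets of the window.

This proves the analyticity claims of statement III. In case (P), the factor $e^{i\sum_j\Phi_j}=\prod_j|\alpha_j|/\alpha_j$, which fixes the overall sign of $D^\med$, is real-analytic as well.

\section{Transition between different sectors}

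We next identify the functions \eqref{defs} with Borel sums. We then follow them across barrier tops, minima and non-harmonic saddles, and finally prove the converse.

\subsection{Median summation}\label{sec:median}

\head{The cycles}
Let $u$ be non-critical. We take $p>0$ on the allowed real intervals and $p=i|p|$ on the forbidden ones, which is the branch at $u+i0$. The formal Voros symbols are
\begin{equation}
\hPi_{A_j}=\exp\left\{\frac{2i}g\int_{\tau_j^-}^{\tau_j^+}\hat p\,\dd x\right\},\qquad
\hPi_{B_j}=\exp\left\{\frac{2i}g\int_{\tau_j^+}^{\tau_{j+1}^-}\hat p\,\dd x\right\}.
\end{equation}
The first path crosses $\Sigma_j$, and the second follows the Stokes segment. The exponent of $\hPi_{B_j}$ is a real series. The symbol is exponentially small for a real segment and exponentially large for a complex one.

Let $\hat\Phi_j=g^{-1}\,\Re\int_{\tau_j^-}^{\tau_j^+}\hat p\,\dd x$, where the real part is taken order by order. By reflection symmetry, the imaginary part of this integral comes from one half of each adjacent complex segment. Thus
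\begin{equation}\label{Atilde}
\hPi_{\tA_j}\equiv e^{2i\hat\Phi_j}=\hPi_{A_j}\prod_{\text{complex}}\hPi_B^{1/2}\,.
\end{equation}
Here and below, such products run over the segments of the stated kind adjacent to $\Sigma_j$. Equation \eqref{Atilde} extends the redefined $A$-cycle of \cite{MP1} to any number of wells.

\head{Resolving the segments}
Change $\varphi$, or $u$, slightly. A Stokes line that runs to infinity keeps its asymptotic direction. The two lines that formed a segment now miss each other's end points and follow the outer lines.

Put $Z_j=\int_{\tau_j^+}^{\tau_{j+1}^-}p\,\dd x$. Near a real segment $\Re\zeta$ decreases upwards, and near a complex segment it increases to the right. Suppose that $\Re(e^{-i\varphi}Z_j)>0$. Then the line from $\tau_j^+$ passes above $\tau_{j+1}^-$ in the first case, and to its left in the second. In both cases the Stokes lines end as follows:
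\begin{equation}\label{typeplus}
\tau_j^+\ \to\ \binf_j,\ \infty_j,\ \infty_{j+1}\,;\qquad\quad
\tau_{j+1}^-\ \to\ \binf_j,\ \binf_{j+1},\ \infty_{j+1}\,.
\end{equation}
A thin strip from $\binf_j$ to $\infty_{j+1}$ opens between the two points. We call this the $(+)$ resolution. The opposite sign gives its mirror image, the $(-)$ resolution.

For real $u$, $Z_j=i|Z_j|$ on a real segment and $Z_j=-i|Z_j|$ on a complex one. So for small $\varphi>0$ the real segments are resolved as $(+)$ and the complex ones as $(-)$. For $\varphi<0$ it is the reverse. We write $\cS_\pm$ for the Borel sums at small phases $\pm\varphi$, with $\varphi>0$ chosen so that there are no Stokes segments.

\head{The $B$-cycles}
Choose the sign of the phase for which the $j$th segment is resolved as $(+)$. For the thin strip we have $f_+=\psi_{j+1}$ and $f_-=\bar\psi_j$. By \eqref{typeplus} and \eqref{transfer}, the two other solutions are
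\begin{equation}
f_t=\psi_j=\frac{\psi_{j+1}-\beta_j\bar\psi_j}{\alpha_j}\,,\qquad
f_{t'}=\bar\psi_{j+1}=\frac{\bar\beta_j\psi_{j+1}+\bar\psi_j}{\alpha_j}\,.
\end{equation}
The cross-ratio \eqref{cross} is $1/|\beta_j|^2$. The two lateral sums of a real series are complex conjugate, so
\begin{equation}\label{Bsum}
\cS_+\hPi_{B_j}=\cS_-\hPi_{B_j}=\Pi_{B_j}\,.
\end{equation}
The imaginary part of the summed exponent lies in $2\pi\mathbb Z$ and tends to zero with $g$. It therefore vanishes, and $\cS_\pm\hPi_{B_j}^{1/2}$ is the positive square root.

\head{The $A$-cycles}
For $\Sigma_j$ we have $f_+=\psi_j$ and $f_-=\bar\psi_j$. If both adjacent segments are resolved as $(+)$, then $f_t=\bar\psi_{j-1}$ and $f_{t'}=\psi_{j+1}$. By \eqref{transfer},
\begin{equation}
\sigma(\bar\psi_{j-1})=-\frac{\bar\beta_{j-1}}{\alpha_{j-1}}\,,\qquad\sigma(\psi_{j+1})=\frac{\alpha_j}{\beta_j}\,.
\end{equation}
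By \eqref{ends}, the same formulas hold for $L$ and $R$ at the two ends of the chain. The cross-ratio is then $\Pi_{A_j}$.

A $(-)$ resolution replaces the solution on that side by its mirror image. This multiplies the cross-ratio by $|\alpha/\beta|^2=1+\Pi_B$ for that segment. By \eqref{PiA}, the cross-ratio is therefore $e^{2i\Phi_j}$ times a factor $(1+\Pi_B)^{\mp1/2}$ for each adjacent segment resolved as $(\pm)$.

For a complex segment, the resolution also decides which of the two conjugate turning points bounds the strip. By \eqref{Atilde}, the formal symbol on the left of \eqref{cross} is $\hPi_{\tA_j}$ times a factor $\hPi_B^{\mp1/2}$ for each adjacent complex segment resolved as $(\pm)$. Comparing the two sides gives
\begin{equation}\label{Asum}
\cS_\pm\hPi_{\tA_j}=e^{2i\Phi_j}\prod_{\text{real}}\big(1+\Pi_B\big)^{\mp1/2}\prod_{\text{complex}}\big(1+\Pi_B^{-1}\big)^{\pm1/2}\,.
\end{equation}

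Equations \eqref{Bsum} and \eqref{Asum} show that the Stokes automorphism fixes each $\hPi_{B_j}$ and multiplies $\hPi_{\tA_j}$ by a function of them, as in the formula of \cite{DDP}. Half of this automorphism removes exactly the two products in \eqref{Asum}. The median sums are thus
\begin{equation}\label{median}
\cS_\med\hPi_{\tA_j}=e^{2i\Phi_j}\,,\qquad \cS_\med\hPi_{B_j}=\Pi_{B_j}\,.
\end{equation}

\head{The sign in the periodic case}
Equation \eqref{median} identifies $\Phi_j$ with $\cS_\med\hat\Phi_j$ modulo $\pi$. This is enough in case (C). In case (P), the condition \eqref{QC} also depends on $\sum_j\Phi_j$ modulo $2\pi$, and the leading order fixes this.

Choose the phase of $\psi_j$ so that $\psi_j\simeq(g/p)^{1/2}\exp\big(\frac ig\int_{c_{k_j}}^xp\,\dd x\big)$ in $\Sigma_j$. Both $\psi_{j+1}$ and $\bar\psi_j$ keep their WKB forms along the thin strip of the $(+)$ resolution. They arrive there with the same branch of $p^{1/2}$. This is clear for a complex segment. For a real one, the two continuations pass above $\tau_{j+1}^-$ and below $\tau_j^+$, and each raises $\arg p$ from $0$ to $\pi/2$. Hence
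\begin{equation}
\alpha_j=\frac{[\bar\psi_j,\psi_{j+1}]}{2i}=\exp\left\{-\frac ig\int_{c_{k_j}}^{c_{k_{j+1}}}p\,\dd x\right\}\big(1+O(g)\big)\,.
\end{equation}
So $\sum_j\Phi_j=-\sum_j\mu_j=g^{-1}\,\Re\int_0^{2\pi}p\,\dd x+O(g)$ modulo $2\pi$. The widths \eqref{width} add up to $\Re\int_0^{2\pi}p\,\dd x$. Therefore $\sum_j\Phi_j$ and $\sum_j\cS_\med\hat\Phi_j$ agree modulo $2\pi$. This completes the proof of statement III.

\subsection{Harmonic barrier tops}

The set of open wells does not change at a harmonic barrier top. The right-hand sides of \eqref{median} are therefore the same functions on both sides of it, and by Section~\ref{sec:exact} they are analytic at the top. The singularities of the WKB coefficients there are absent from the median sums.

The continuation of \cite{MP1} through complex $u$ can also be made exact. For a real segment, $\dd Z_j/\dd u=-i\int\dd x/|p|$. For the complex segment of a barrier $k$, the computation in \eqref{width} with $w_k=-2iy$ gives
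\begin{equation}
Z_j=-i\int_0^{u-v_k}\frac{2\,y(u-s)}{\sqrt{2s}}\,\dd s\,,
\end{equation}
where $y(v)$ is the height of the point of $\Gamma_k$ with $V=v$. Since $y'>0$, we have $i\,\dd Z_j/\dd u>0$ in both cases. At $u+i\varepsilon$, with $|\varphi|\ll\varepsilon$, \emph{every} segment is thus resolved as $(+)$, whether its barrier is above or below $u$. The Borel sums of $\hPi_{A_j}$ and $\hPi_{B_j}$ there are the cross-ratios $\Pi_{A_j}$ and $\Pi_{B_j}$, which are fixed meromorphic functions of $u$ for the whole window.

In case (C), multiplying \eqref{Dmed} by $e^{i\sum_j\Phi_j}$ gives the condition before median summation, again the same in all sectors of the window:
\begin{equation}\label{lateral}
\sum_{S\subseteq\{1,\dots,r\}}\ \prod_{j\in S}\Pi_{A_j}\prod_{j,\,j+1\in S}\big(1+\Pi_{B_j}\big)=0\,.
\end{equation}

\head{Remark}
For the symmetric double well, with $\Pi_{\tA}=e^{2i\Phi}$, equations \eqref{lateral} and \eqref{QC} become
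\begin{equation}
(1+\Pi_A)^2+\Pi_A^2\Pi_B=0\,,\qquad (1+\Pi_{\tA}^2)\sqrt{1+\Pi_B}+2\Pi_{\tA}=0\,.
\end{equation}
For one well per period, \eqref{QC} becomes $\cos\theta=(1+\Pi_B^{-1})^{1/2}\cos\Phi$. These reproduce the two examples of \cite{MP1}.

\subsection{Minima and non-harmonic saddles}

The construction of Section~\ref{sec:exact} uses only that each chosen well has $v_k\le u$. It does not require all such wells to be chosen. The functions of a lower window therefore continue into the higher ones, where they describe the same spectrum with some wells omitted.

Omitting the $j$th well replaces $M_j$ and $M_{j-1}$ by their product. Define
\begin{equation}
Y_-=1+(1+\Pi_{B_{j-1}})\,\Pi_{A_j}\,,\qquad Y_+=1+(1+\Pi_{B_j})\,\Pi_{A_j}\,.
\end{equation}
The entries of $M_jM_{j-1}$ are
\begin{equation}
\begin{aligned}
\alpha'&=\alpha_j\alpha_{j-1}+\beta_j\bar\beta_{j-1}=\alpha_j\alpha_{j-1}(1+\Pi_{A_j})\,,\\
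\beta'&=\alpha_j\beta_{j-1}+\beta_j\bar\alpha_{j-1}=\alpha_j\beta_{j-1}\,Y_-\,,\\
\bar\beta'&=\bar\beta_j\alpha_{j-1}+\bar\alpha_j\bar\beta_{j-1}=\bar\beta_j\alpha_{j-1}\,Y_+\,.
\end{aligned}
\end{equation}
Inserting them in \eqref{defs} and \eqref{PiA} gives the data without the $j$th well:
\begin{equation}\label{glue}
\Pi'_{A_{j\pm1}}=\frac{\Pi_{A_{j\pm1}}\,Y_\pm}{1+\Pi_{A_j}}\,,\qquad
\Pi'_B=\frac{\Pi_{B_{j-1}}\,\Pi_{A_j}\,\Pi_{B_j}}{Y_-\,Y_+}\,.
\end{equation}
Here $\Pi_B'$ belongs to the merged barrier, and all other quantities are unchanged. For an outermost well in case (C), only the formula for its one neighbour is needed. For $r=2$ in case (P), both factors act on the one remaining well. All quantities in \eqref{glue} are cross-ratios of decaying solutions, so these are identities of meromorphic functions of $u$ at every $g>0$.

The map \eqref{glue} is of the type produced by repeated cluster mutations \cite{IN}. At a harmonic false minimum, it is the counterpart of the successive Stokes jumps found in \cite{MP2}. It shows that the sums on one side of the minimum determine the continuation of those on the other side, although the two trans-series differ.

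Nothing in this derivation assumes a harmonic saddle. At a top $u_{\rm T}-(x-c)^{2m}$, the zero of $V'$ has multiplicity $2m-1$ and carries $m$ barriers and $m-1$ wells. These wells open at $u_{\rm T}$, so the condition gains $m-1$ $A$-cycles and $m-1$ $B$-cycles. The two sides are related by $m-1$ applications of \eqref{glue}. In particular, the form of the condition is preserved across a barrier top exactly when the top is harmonic. This proves statement IV.

\subsection{Potentials with complex saddles}\label{sec:converse}

Let $V$ be any polynomial of type (C) whose real saddles are harmonic, and let $n$ be its number of minima. Rescale $x$ by a multiple of $u^{1/2N}$. As $u\to\infty$, the polynomial $1-V/u$ then tends to $1-x^{2N}$, with real corrections.

The potential $x^{2N}$ has only real saddles. By statement I, or by \cite{EGS}, each of its $N-1$ turning points in $\HH$ sends a Stokes line that crosses the real axis transversally. Such a crossing survives a small real perturbation, and by reflection the line then continues to the conjugate turning point. So at all large $u$ the real axis meets $N-1$ complex segments of $V$.

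The $n$-well geometry has $n-1$ segments. If it holds at large $u$, then $n=N$. In that case $V'$ has $2N-1$ real zeros, and all saddles are real. This proves statement V.

\head{Example}
Consider
\begin{equation}
V=(x^2-1)^2(x^2+1)\,,\qquad V'=2x\,(x^2-1)(3x^2+1)\,.
\end{equation}
On the real line this is a symmetric double well with degenerate harmonic minima and one harmonic top. For $0<u<1$ it has four real turning points and a purely imaginary pair. A Stokes line from that pair cannot reach $x=0$, which is a regular point of the real segment. If it reached another real point, its reflections in the two axes would complete a closed curve of Stokes lines, which is impossible for a polynomial \cite{Fedoryuk}. For the same reason no non-real Stokes line joins two real points. The real axis thus meets one segment for $0<u<1$, and two at large $u$. Local harmonicity and degeneracy of the real saddles, the hypotheses suggested in \cite{MP1}, are therefore not enough to keep one Stokes geometry in all sectors.

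\section{Discussion and outlook}

We have extended the all-sector quantization of \cite{MP1,MP2} from individual potentials to every confining or trigonometric polynomial with real saddles.
\begin{itemize}
\item \emph{\underline{Stokes geometry}}: The ordering \eqref{ordered} makes the widths \eqref{width} positive at all energies. As a result, the part of the Stokes graph that meets the real axis changes only at critical energies.

\item \emph{\underline{Exact quantization}}: The positivity of the current \eqref{current} gives the condition \eqref{QC} at every coupling, including at the barrier tops. Its ingredients are the median sums \eqref{median}, which are analytic across harmonic tops in the ranges given in statement III.

\item \emph{\underline{Changes of form}}: The condition gains cycles at minima and at non-harmonic saddles, according to \eqref{glue}. For locally harmonic polynomials, real saddles are also necessary for the geometry of the real wells to persist at high energy.
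\end{itemize}

The results have two limitations. First, the identification with Laplace integrals is proved for $g$ below a threshold that depends on $u$. At larger $g$, the functions \eqref{defs} are the analytic continuations of these sums. Second, when a closed well lies between two open ones, we have not excluded zeros of $\beta_j$ at finite $g$. The condition \eqref{QC} remains valid at such a point, with $\Pi_{B_j}=\infty$.

For potentials with complex saddles, it would be useful to locate the non-critical energies at which new strips appear on the real axis, and to see whether \eqref{glue} describes those transitions as well.

\appendix
\section{Notation}

\begin{center}
\begin{tabular}{|l|l|}
\hline
$c_k$, $v_k$ & saddles and critical energies; odd $k$ are wells, even $k$ are barriers\\
$k_j$, $r$ & labels and number of the open wells\\
$x_k(u)$, $w_k$ & ordered turning points and their consecutive differences\\
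$\Gamma_k$ & arc from $c_k$ into $\HH$ on which $V$ is real\\
$\Sigma_j$, $\infty_j$, $\psi_j$ & strip, asymptotic direction and travelling wave of an open well\\
$\hPi_{A_j}$, $\hPi_{\tA_j}$, $\hPi_{B_j}$ & formal Voros symbols\\
$\Pi_{A_j}$, $e^{2i\Phi_j}$, $\Pi_{B_j}$ & their exact counterparts, defined in \eqref{defs} and \eqref{PiA}\\
$\cS_\pm$, $\cS_\med$ & lateral and median Borel sums\\
\hline
\end{tabular}
\end{center}

\end{document}
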